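\documentclass[twoside,reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Sharp conditions for nonlinear stabilization]
{Sharp conditions for Lyapunov stability with an unstable linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Ordinary Differential Equations $x'=Ax+N(x)$ in infinite dimensions, where the spectrum of $A$ meets the half-plane $\Real(z)>0$ and $|N(x)|\le\omega(|x|)|x|$, and we find all the moduli $\omega$ for which the origin can be stable. Stability, and even global asymptotic stability, is possible exactly when $\omega(s)$ is not $O(s^p)$ for any $p>0$. Exponential stability is possible exactly when $\int_0|\log\omega(s)|\,(s\log^2s)^{-1}ds<\infty$. With a normal operator $A$, stability is possible exactly when $\int_0\omega(s)^2s^{-1}ds=\infty$. All the examples are of class $\mathcal C^1$ in $\ell^2$, and the same conditions hold for maps. This answers questions of Rodrigues and Sol\`a-Morales and of Gallay, Texier and Zumbrun.
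\end{abstract}

\maketitle

\section{Introduction}

In \cite{RS2}, H.M. Rodrigues and J. Sol\`a-Morales constructed a $\mathcal C^1$ Ordinary Differential Equation (ODE) $x'=F(x)$ in $\ell^2$ whose origin is globally asymptotically stable, although $DF(0)$ has spectrum in $\Real(z)>0$. They asked whether the stability in such an example can be exponential. In \cite{RS1} they had obtained exponential stability for a non-invertible map, with a remainder $O(|x|\,|\log|x||^{-c})$ for any prescribed $c>0$. The stabilization of an unstable linear equation by small perturbations goes back to V.E. Slyusarchuk \cite{Sl}. According to \cite[Section 3.1]{MST}, he later also obtained it with a Lipschitz perturbation of order $o(|x|)$.

In the other direction, the theorem of Rutman and Daleckii \cite[Theorem VII.2.3]{DK}, in the form given by D. Henry \cite[Theorem 5.1.5]{Henry}, says the following. If a continuous map of a Banach space satisfies $T(x)=Lx+O(|x|^{1+p})$ with $p>0$, and the bounded operator $L$ has spectral radius $\rho(L)>1$, then the origin is unstable. T. Gallay, B. Texier and K. Zumbrun \cite[Problem 1.4]{GTZ} asked for the sharp conditions on the remainder that give instability, exponential instability, and exponential instability at the rate $\rho(L)$. For normal $L$ and a remainder bounded by $\omega(|x|)|x|$ they answered the last question with the Dini condition $\int_0\omega(s)s^{-1}ds<\infty$. They conjectured that this condition also answers the second one.

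Our aim is to close the gap between these examples and these instability theorems. By a \emph{modulus} we mean a nondecreasing function $\omega:(0,\infty)\to(0,1]$ with $\omega(0):=\omega(0+)=0$. An ODE $x'=F(x)$ in a Banach space, with $F$ locally Lipschitz, is said to be \emph{of type $\omega$} if there is a bounded operator $A$, whose spectrum meets $\Real(z)>0$, such that
\begin{equation}\label{type}
|F(x)-Ax|\le\omega(|x|)\,|x|\quad\text{for all small }x.
\end{equation}
A continuous map $T$ is \emph{of type $\omega$} if $|T(x)-Lx|\le\omega(|x|)|x|$ for all small $x$, with $L$ bounded and $\rho(L)>1$. We call the origin \emph{exponentially stable} if there are $C,\gamma,\delta>0$ such that $|x(0)|\le\delta$ implies $|x(t)|\le Ce^{-\gamma t}$ for all $t\ge0$.

\begin{theo}\label{main}
Let $\omega$ be a modulus.
\begin{itemize}
\item[(a)] There is an ODE of type $\omega$ with a stable origin if and only if
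\begin{equation}\label{condA}
\limsup_{s\to0}s^{-p}\omega(s)=\infty\quad\text{for every }p>0.
\end{equation}
\item[(b)] There is an ODE of type $\omega$ with an exponentially stable origin if and only if
\begin{equation}\label{condB}
\int_0^{1/e}\frac{\log(1/\omega(s))}{s\log^2s}\,ds<\infty .
\end{equation}
\item[(c)] There is an ODE of type $\omega$ in a Hilbert space, with $A$ normal and with a stable origin, if and only if
\begin{equation}\label{condC}
\int_0^1\frac{\omega(s)^2}{s}\,ds=\infty .
\end{equation}
\end{itemize}
In the three cases the example can be taken in $\ell^2$, with $F$ of class $\mathcal C^1$ in the Fr\'echet sense and with a globally asymptotically stable origin. In {\rm(a)} and {\rm(b)} it also satisfies $\|DF(x)-A\|\le\omega(|x|)$ and, if $\omega(s)/s$ is nonincreasing, $\|DF(x)-DF(y)\|\le\omega(|x-y|)$. In {\rm(b)} there is $\gamma>0$ such that, for every $\theta\in(0,1)$, all its solutions satisfy
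\begin{equation}\label{decay}
|x(t)|\le C_\theta\max\{|x(0)|,|x(0)|^\theta\}\,e^{-\gamma t},\qquad t\ge0.
\end{equation}
The three equivalences also hold for maps of type $\omega$, and the examples can be taken to be $\mathcal C^1$ diffeomorphisms of $\ell^2$.
\end{theo}

Part (a) says that the hypothesis of Rutman and Daleckii cannot be replaced by any weaker modulus. Their theorem gives instability at the rate $\rho(L)$ (see \cite[Section 1.2]{GTZ}), so for general $L$ the three questions of \cite{GTZ} have the same answer.

Part (b) answers the question of \cite{RS2}. The estimate \eqref{decay} implies exponential stability in the sense used in \cite{RS1}. The value $\theta=1$ is impossible (see \cite{GPP}), since letting $x(0)\to0$ would give $\|e^{tA}\|\le Ce^{-\gamma t}$. The thresholds in (a) and (b) are different. If $\omega(s)=s^{1/(\log\log(1/s))^\beta}$ near $0$, then global asymptotic stability is possible for all $\beta>0$, and exponential stability only for $\beta>1$.

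For part (c) we prove that, when the integral in \eqref{condC} is finite, there is exponential instability at every rate below $\rho(L)$. This applies to $\omega(s)=|\log s|^{-\beta}$ for all $\beta>1/2$, whereas the Dini condition needs $\beta>1$. So the conjecture of \cite{GTZ} is false, and the square Dini condition is the answer to their first two questions in the normal case.

Two problems remain open, both about (c). We do not know whether $A$ can always be taken self-adjoint, nor whether the example can always satisfy $\|DF(x)-A\|\le\omega(|x|)$.

The examples for (a) and (b) use the mechanism of \cite{RS1,RS2}. One starts with a weighted shift of the kind introduced by S. Kakutani (see \cite[p.~282]{Rickart}) and removes some of its small weights, depending on $|x|$. We adapt the periods of these weights to $\omega$, and we keep each weight removed in the whole exterior of a ball. The necessity of \eqref{condB} comes from showing that stabilization at each scale lowers an upper bound for $\rho(L)$ by a definite amount, and these amounts must be summable. The example for (c) needs another family of operators, together with a scalar variable that remembers how large the solution has been.

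\section{Notation and a basic Lemma}

The letter $C$ denotes constants that may change from line to line. We fix a $\mathcal C^\infty$ function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We write $\varphi(u)=\log(1/\omega(e^{-u}))$. This function is nonnegative and nondecreasing, and \eqref{condB} means that $\int_1^\infty\varphi(u)u^{-2}du<\infty$.

Replacing $F$ by $cF$, with $c>0$, only rescales time. So it is enough to construct examples that satisfy the required bounds with $C\omega$ in place of $\omega$.

Let us also see how to pass from equations to maps. If \eqref{type} holds, Gronwall's inequality and the variation of constants formula show that the time-$t$ map $T_t$ satisfies, for small $x$,
\[
|T_t(x)-e^{tA}x|\le tK_t\,\omega(K_t|x|)\,|x|,\qquad K_t=e^{(\|A\|+1)t}.
\]
Moreover $\rho(e^{tA})>1$ for $t>0$, and $e^{tA}$ is normal if $A$ is. Conditions \eqref{condA}, \eqref{condB} and \eqref{condC} do not change when $\omega(s)$ is replaced by $\min\{1,c_1\omega(c_2s)\}$, with $c_1,c_2>0$. Hence their necessity for maps implies their necessity for ODEs. Also, an example for ODEs with the modulus $\omega(s/2)$ gives, for small $t$, a diffeomorphism $T_t$ of type $\omega$. We shall therefore prove necessity for maps and construct examples for ODEs. The necessity of \eqref{condA} is the theorem of Rutman, Daleckii and Henry stated above.

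The next lemma is a variant of \cite[Lemma 1]{RS2}.

\begin{lem}\label{dyson}
Let $B(t)$, $t_0\le t\le t_1$, be a norm continuous family of operators with $\|B(t)\|\le4$. Suppose that $B(\tau_n)\cdots B(\tau_1)=0$ whenever $t_0\le\tau_1\le\dots\le\tau_n\le t_1$. Then the solutions of $x'=-x+B(t)x$ satisfy
\[
|x(t_1)|\le8^ne^{-(t_1-t_0)/2}|x(t_0)|.
\]
\end{lem}

\begin{proof}
Put $\tau=t_1-t_0$. The function $v(t)=e^{t-t_0}x(t)$ solves $v'=B(t)v$, and the terms of order at least $n$ in its series of iterated integrals vanish. Hence
\[
|x(t_1)|\le e^{-\tau}\sum_{i<n}\frac{(4\tau)^i}{i!}|x(t_0)|
\le8^ne^{-\tau}\sum_{i\ge0}\frac{(\tau/2)^i}{i!}|x(t_0)|.\qedhere
\]
\end{proof}

\section{Construction of the examples for (a) and (b)}

Suppose that we are given, for $k\ge1$, radii $r_k\in(0,1)$ and positive integers $n_k$ such that, with $\varepsilon_k=\omega(r_k)$,
\begin{equation}\label{data}
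r_{k+1}\le r_k/4,\qquad\sum_{k\ge1}\frac{\log(1/\varepsilon_k)}{n_k}\le\log2 .
\end{equation}
Then $\varepsilon_k\to0$ and $n_k\to\infty$. Let $(e_j)_{j\ge1}$ be the canonical basis of $\ell^2$. For $s\ge0$ we define the weighted shift
\[
W(s)e_j=\alpha_j(s)e_{j+1},\qquad\alpha_j(s)=\prod_{k\,:\,n_k\mid j}\varepsilon_k\,\chi(s/r_k),
\]
where an empty product equals $1$. Clearly $\|W(s)\|\le1$. Our equation is
\begin{equation}\label{ode}
x'=F(x)=-x+4W(|x|)x,\qquad A=-I+4W(0).
\end{equation}

We first look at the spectrum. By \eqref{data},
\[
\|W(0)^n\|\ge\alpha_1(0)\cdots\alpha_n(0)=\prod_k\varepsilon_k^{\lfloor n/n_k\rfloor}\ge2^{-n},
\]
so $\rho(W(0))\ge1/2$. The spectrum of a weighted shift is invariant under rotations. Hence that of $A$ contains the number $4\rho(W(0))-1\ge1$.

We now check the regularity. Put $r_0=\infty$. On the interval $(2r_{k+1},r_{k-1})$ we have $\chi(s/r_i)=1$ for $i<k$ and $\chi(s/r_i)=0$ for $i>k$. So on this interval $W(s)=P_k+\chi(s/r_k)Q_k$, with constant operators $P_k,Q_k$ and $\|Q_k\|\le\varepsilon_k$. Also, $\alpha_j(s)\ne\alpha_j(0)$ is possible there only if $n_i\mid j$ for some $i\ge k$, and then both numbers lie in $[0,\varepsilon_k]$. Choosing $k$ with $r_k\le s<r_{k-1}$, so that $\varepsilon_k\le\omega(s)$, we see that $W$ is smooth on $(0,\infty)$ and
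\[
\|W(s)-W(0)\|+s\|W'(s)\|+s^2\|W''(s)\|\le C\omega(s).
\]
By the chain rule, $N(x)=F(x)-Ax$ satisfies, for $x\neq0$,
\[
|N(x)|/|x|+\|DN(x)\|+|x|\,\|D^2N(x)\|\le C\omega(|x|).
\]
Thus $F$ is globally Lipschitz and of class $\mathcal C^1$, with $DF(0)=A$. Suppose that $\omega(s)/s$ is nonincreasing, and let $d=|x-y|$. If the segment from $x$ to $y$ stays at distance at least $d$ from $0$, the bound for $D^2N$ gives $\|DF(x)-DF(y)\|\le C\omega(d)$. Otherwise $|x|,|y|\le2d$, and the bound for $DN$ gives $\|DF(x)-DF(y)\|\le2C\omega(2d)\le4C\omega(d)$.

The stability properties will follow from the inequality
\begin{equation}\label{master}
|x(t)|\le8^{n_k}\max\{2r_k,\ e^{-t/2}|x(0)|\},\qquad t\ge0,\quad k\ge1 .
\end{equation}
To prove it, observe that for $s\ge2r_k$ the weights $\alpha_j(s)$ vanish at all multiples of $n_k$. So any product of $n_k$ of these operators $W(s)$ is zero. If $|x(t)|>2r_k$, let $t_0\geq 0$ be the smallest number such that $|x|\ge2r_k$ on $[t_0,t]$. Then $t_0=0$ or $|x(t_0)|=2r_k$, and Lemma \ref{dyson} on $[t_0,t]$ gives \eqref{master}.

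Assume now \eqref{condA}, and let $p_k=2^{-k-3}$. We can choose the $r_k$ successively so that $r_{k+1}\le r_k/4$ and $\omega(r_k)\ge r_k^{p_k}$. Take $n_k=\lceil\frac14\log(1/r_k)\rceil$. The sum in \eqref{data} is at most $4\sum p_k=1/2<\log2$. Since $\log8<4$, we have $8^{n_k}r_k\to0$. By \eqref{master}, $|x(0)|\le2r_k$ implies $|x(t)|\le2\cdot8^{n_k}r_k$ for all $t\geq0$, which proves stability. Every solution also satisfies $\limsup_{t\to\infty}|x(t)|\le2\cdot8^{n_k}r_k$ for all $k$, so it tends to $0$. This finishes the proof of (a).

Assume next \eqref{condB}. Then $\sum_k2^{-k}\varphi(2^k)<\infty$, so there are positive numbers $\eta_k\to0$ with $\sum_k\varphi(2^k)/(\eta_k2^k)<\infty$. Take $r_k=e^{-2^k}$ and $n_k=\lceil\eta_k2^k\rceil$. After discarding finitely many terms and renumbering, \eqref{data} holds, and $n_k=o(\log(1/r_{k-1}))$. Hence $8^{n_k}\le C_\theta r_{k-1}^{\theta-1}$ for $k\ge2$ and $0<\theta<1$.

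Given $v=e^{-t/2}|x(0)|>0$, we use \eqref{master} with the least $k$ such that $2r_k\le v$. If $k=1$ we get $|x(t)|\le8^{n_1}v$. If $k\ge2$, then $v<2r_{k-1}$ and we get $|x(t)|\le2C_\theta v^\theta$. This proves \eqref{decay} for the equation \eqref{ode}, with $\gamma=1/4$, when $\theta\ge1/2$. The smaller values of $\theta$ follow from these. So we have the example for (b).

\section{The obstruction to exponential stability}

Let $T$ be a map of type $\omega$ with an exponentially stable origin. We claim that, for some $\theta>0$,
\begin{equation}\label{holder}
\sup_{n\ge0}|T^n(x)|\le|x|^\theta\quad\text{for all small }x .
\end{equation}
Indeed, $|T(x)|\le K|x|$ near $0$, with $K=\|L\|+1$. So for small $x\neq0$ we have $|T^n(x)|\le|x|^{1/2}$ as long as $K^n\le|x|^{-1/2}$. For the other values of $n$ we have $|T^n(x)|\le Ce^{-\gamma n}\le C|x|^{\gamma/(2\log K)}$. The constant is absorbed by lowering the exponent.

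The necessity in (b) is therefore contained in the following lemma.

\begin{lem}\label{obstruction}
If a map of type $\omega$ in a Banach space satisfies \eqref{holder} for some $\theta>0$, then \eqref{condB} holds.
\end{lem}

\begin{proof}
Let $\rho=\rho(L)>1$ and
\[
\Gamma(\lambda)=\sum_{i\ge0}\|L^i\|\lambda^{-i},\qquad\lambda>\rho .
\]
This function is continuous and strictly decreasing. It tends to $1$ as $\lambda\to\infty$, and to $\infty$ as $\lambda\to\rho$ because $\|L^i\|\ge\rho^i$. For $j\ge1$ we define $\lambda_j>\rho$ by $\Gamma(\lambda_j)=6^j$.

Put $\omega_n=\omega(\rho^{-\theta n})$. Fix $n_0\ge1$ so large that \eqref{holder} holds for $|x|\le\rho^{-n_0}$, that the bound on $T(x)-Lx$ holds for $|x|\le\rho^{-\theta n_0}$, and that $\rho^{-\theta n_0}\le1/4$. Let $n_j$ be the least $n\ge n_0$ with $8\cdot36^j\omega_n\le1$. We are going to prove that
\begin{equation}\label{step}
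\lambda_{j+1}\le(2/3)^{1/n_j}\lambda_j .
\end{equation}

Write $n=n_j$ and $\lambda=\lambda_j$. Take any $x_0$ with $|x_0|=\rho^{-n}$, and let $x_i=T^i(x_0)$ and $M=\max_{0\le i\le n}\lambda^{-i}|x_i|$. By \eqref{holder} we have $|x_i|\le\rho^{-\theta n}\le1/4$, and therefore $|x_{i+1}-Lx_i|\le\omega_n|x_i|$. From
\[
x_i-L^ix_0=\sum_{l<i}L^{i-1-l}(x_{l+1}-Lx_l)
\]
we obtain $\lambda^{-i}|x_i-L^ix_0|\le6^j\omega_nM$ for $i\le n$. It follows that $M\le6^j|x_0|+M/2$, that is, $M\le2\cdot6^j|x_0|$. Then
\[
\lambda^{-n}|L^nx_0|\le\rho^{-n}|x_n|+2\cdot36^j\omega_n|x_0|\le\tfrac14|x_0|+\tfrac14|x_0| .
\]
The direction of $x_0$ was arbitrary, so $\|L^n\|\le\lambda^n/2$.

For $\mu=(2/3)^{1/n}\lambda$ this reads $\|L^n\|\le\frac34\mu^n$. Hence $\mu>\rho$ and, splitting the series into blocks of length $n$,
\[
\Gamma(\mu)\le\sum_{q\ge0}\Bigl(\frac34\Bigr)^q\sum_{i<n}\|L^i\|\mu^{-i}\le4\cdot\frac32\,\Gamma(\lambda)=6^{j+1}.
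\]
This proves \eqref{step}.

Since all the $\lambda_j$ exceed $\rho$, \eqref{step} implies $\sum_j1/n_j<\infty$. Let $J(n)$ be the number of indices $j\ge1$ with $n_j\le n$. Then
\[
\sum_{n\ge1}\frac{J(n)}{n(n+1)}=\sum_{j\ge1}\frac1{n_j}<\infty,\qquad
J(n)\ge\frac{\log(1/(8\omega_n))}{\log36}-1\quad(n\ge n_0).
\]
So $\sum_nn^{-2}\varphi(n\theta\log\rho)<\infty$. As $\varphi$ is monotone, this gives \eqref{condB}.
\end{proof}

\section{Instability with a normal linear part}

The next lemma gives the necessity in (c). Its proof is a discrete form of the logarithmic convexity argument for differential inequalities, for which we refer to S. Agmon and L. Nirenberg \cite{AN}.

\begin{lem}\label{normal}
Let $T$ be a map of type $\omega$ in a Hilbert space, with $L$ normal, and suppose that $\int_0^1\omega(s)^2s^{-1}ds<\infty$. Let $1<\mu<\rho(L)$. Then there are $\eta>0$ and arbitrarily small $x_0\ne0$ whose orbits $x_n=T^n(x_0)$ satisfy $|x_{n+1}|\ge\mu|x_n|$ until they leave the ball $|x|\le\eta$.
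\end{lem}

\begin{proof}
Let $\rho=\rho(L)=\|L\|$, $P=L^*L$ and $q(x)=|Lx|^2/|x|^2$. The operator $P$ commutes with $L$. Take $|x|=1$ and $|e|\le\varepsilon$, and write $q=q(x)$ and $v=|(P-q)x|$. Since $\langle(P-q)x,x\rangle=0$, we have
\[
\langle(P-q)Lx,Lx\rangle=\langle(P-q)x,Px\rangle=v^2,\qquad|(P-q)Lx|\le\rho v .
\]
Therefore
\[
\langle(P-q)(Lx+e),Lx+e\rangle\ge v^2-2\rho v\varepsilon-\rho^2\varepsilon^2\ge-2\rho^2\varepsilon^2 .
\]
By homogeneity we obtain, for small $x\ne0$,
\begin{equation}\label{quot}
|T(x)|\ge|x|\quad\Longrightarrow\quad q(T(x))\ge q(x)-2\rho^2\omega(|x|)^2 .
\end{equation}

Fix $\nu\in(\mu,\rho)$. Choose $\eta$ so small that the bound on $T(x)-Lx$ holds for $|x|\le\eta$, that $\omega(\eta)\le\nu-\mu$, and that
\[
2\rho^2\sum_{j\ge0}\omega(\eta\mu^{-j})^2\le(\rho^2-\nu^2)/2 .
\]
This is possible by the hypothesis on $\omega$. There are arbitrarily small $x_0$ with $q(x_0)\ge(\rho^2+\nu^2)/2$. Suppose that $|x_n|\le\eta$ and that $|x_{i+1}|\ge\mu|x_i|$ for all $i<n$. Then $|x_i|\le\eta\mu^{i-n}$, and \eqref{quot} gives $q(x_n)\ge\nu^2$. So $|x_{n+1}|\ge(\nu-\omega(\eta))|x_n|\ge\mu|x_n|$, and the lemma follows by induction.
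\end{proof}

\section{Construction of the example for (c)}

We start with the family of operators that replaces the weighted shifts. Its construction borrows two known devices. One is to spread a permutation of basis vectors over many small rotations, as in I.D. Berg's work on weighted shifts \cite{Berg}. The other is to use a translation as a clock, as in \cite{Howland}. The idea is that rotations of size $a$ can move all vectors, at a speed of order $a^2$, towards a region where they are annihilated.

\begin{lem}\label{family}
There are a separable Hilbert space $H$, a constant $C_0$ and a map $V:[0,1]\to\mathcal L(H)$, of class $\mathcal C^1$ on $(0,1]$, with the following properties:
\begin{itemize}
\item[(i)] $V(0)$ is normal and its spectrum contains $2$;
\item[(ii)] $\|V(a)\|\le2$, $\|V(a)-V(0)\|\le C_0a$ and $\|V'(a)\|\le C_0$;
\item[(iii)] $V(a_M)\cdots V(a_1)=0$ for every monotone sequence $a_1,\dots,a_M$ with $\sum_\nu a_\nu^2>C_0$.
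\end{itemize}
\end{lem}

\begin{proof}
Let $Z=\Z\times\{0,1,2,\dots\}$. We call $l$ the \emph{level} of $(l,j)\in Z$. For $i\in\Z$, the \emph{$i$-blocks} are the unions of two levels $l$, $l+1$ with $l\equiv i\pmod2$. We define a permutation $\pi_i$ of each $i$-block by
\begin{gather*}
\pi_i(l,2j+1)=(l,j),\qquad\pi_i(l,2j)=(l+1,2j+1),\\
\pi_i(l+1,j)=(l+1,2j).
\end{gather*}
Applying $\pi_i$, $\pi_{i+1}$ and $\pi_{i+2}$ in succession gives
\begin{align*}
(l,2j+1)&\mapsto(l,j)\mapsto(l,2j)\mapsto(l+1,2j+1),\\
(l,2j)&\mapsto(l+1,2j+1)\mapsto(l+1,j)\mapsto(l+1,2j),\\
(l+1,j)&\mapsto(l+1,2j)\mapsto(l+2,2j+1)\mapsto(l+2,j).
\end{align*}
So $\pi_{i+2}\pi_{i+1}\pi_i$ raises the level of every point by one.

Let $\Lambda$ be the countable set of sequences $z=(z_k)_{k\ge1}$ in $Z$ with $z_k=(0,0)$ for all large $k$. Let $K=\ell^2(\Lambda;\mathbb C)$, with basis $(e_z)$. Bounded functions on $\Lambda$ act on $K$ by multiplication. We write $l_k(z)$ for the level of $z_k$, and $\beta_{k,i}(z)$ for the lower level of the $i$-block that contains $z_k$. Let $\Pi_{k,i}$ be the unitary operator on $K$ that applies $\pi_i$ to the $k$-th coordinate. The spectral theorem gives a skew-adjoint operator $G_{k,i}$, with $\|G_{k,i}\|\le\pi$ and $e^{G_{k,i}}=\Pi_{k,i}$, that commutes with every bounded operator commuting with $\Pi_{k,i}$. In particular, operators $G_{k,i}$ with different values of $k$ commute.

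Put $m_1=33$, $m_{k+1}=m_k+\lfloor m_k/16\rfloor$ and $\delta_k=1/m_k$. Then $33/32\le\delta_k/\delta_{k+1}\le17/16$, and so
\begin{equation}\label{deltas}
\delta_k^2\le\tfrac87\delta_{k+1}^2,\qquad\sum_{j\ge k}\delta_j\le33\delta_k\le1 .
\end{equation}
Choose smooth functions $\sigma_k:[0,1]\to[0,1]$ with $\sigma_k(a)=0$ for $a\le\delta_{k+1}$, $\sigma_k(a)=1$ for $a\ge\delta_k$, and $|\sigma_k'|\le C/\delta_k$. Choose also a smooth function $w:\R\to[0,2]$, supported in $[-1,1]$, with $w(0)=2$. For $n\in\Z$ we define
\begin{gather*}
X=\sum_k\delta_kl_k,\qquad
Y_n(a)=X+\sum_k\sigma_k(a)\delta_k\bigl(\beta_{k,\lfloor n/m_k\rfloor}-l_k\bigr),\\
B_n(a)=w(Y_n(a))\,\exp\Bigl(\sum_k\sigma_k(a)\delta_kG_{k,\lfloor n/m_k\rfloor}\Bigr).
\end{gather*}
Finally, let $H=\ell^2(\Z;K)$ and $(V(a)x)_{n+1}=B_n(a)x_n$.

The operator $V(0)$ is the tensor product of the bilateral shift and the self-adjoint operator $w(X)$, which has the eigenvalue $2$. This gives (i). By \eqref{deltas} we have $\sum_k\sigma_k(a)\delta_k\le Ca$. Near any $a>0$ at most two of the $\sigma_k$ are nonconstant, and $\sum_k\delta_k|\sigma_k'(a)|\le C$. The regularity of $V$ and (ii) follow, since all the bounds are uniform in $n$.

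Let us prove (iii). Suppose that the product is not zero. Then there are $p\in\Z$ and $z,z'\in\Lambda$ such that
\[
\langle\Phi e_z,e_{z'}\rangle\ne0,\qquad\Phi=B_{p+M}(a_M)\cdots B_{p+1}(a_1).
\]
The exponential in $B_n(a)$ preserves every $\beta_{k,\lfloor n/m_k\rfloor}$. So it changes each $l_k$ by at most $1$, and $X$ by at most $1$. Also $w(Y_n(a))=0$ where $|X|>2$. Hence $|X(z)|\le3$ and $|X(z')|\le2$.

Fix $k$. We say that an operator \emph{advances by $d$} if, for every real $c$, it sends vectors supported in $\{l_k\ge c\}$ to vectors supported in $\{l_k\ge c+d\}$. Advances add under composition. We call $\{n:\lfloor n/m_k\rfloor=i\}$ the $i$-th \emph{phase}. We make three observations.
\begin{enumerate}
\item A factor $B_n(a)$ with $\sigma_k(a)=0$ preserves $z_k$, so it advances by $0$.
\item A product of factors from the $i$-th phase preserves $\beta_{k,i}$, so it advances by $-1$.
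\item If $\sigma_k=1$ throughout three consecutive complete phases, the product over these phases advances by $1$.
\end{enumerate}
To see the third one, let $n$ belong to the $i$-th phase and let $\sigma_k(a)=1$. Then $Y_n(a)$ depends on $z_k$ only through $\beta_{k,i}$. So $B_n(a)=e^{\delta_kG_{k,i}}B_n'$, where $B'_n$ preserves $z_k$ and commutes with $G_{k,i}$. The product over the $m_k$ indices of the phase is then $\Pi_{k,i}$ times an operator that preserves $z_k$. Three such phases transform $z_k$ by $\pi_{i+2}\pi_{i+1}\pi_i$.

Let $\tau_k$ be the number of indices $\nu$ with $a_\nu\ge\delta_k$. By monotonicity, the indices split into three intervals, possibly empty. The one where $a_\nu<\delta_{k+1}$ advances by $0$. The one where $\delta_{k+1}\le a_\nu<\delta_k$ meets at most $\delta_k(\tau_{k+1}-\tau_k)+2$ phases. The one where $a_\nu\ge\delta_k$ consists of at least $\delta_k\tau_k/3-2$ triples of complete phases and of at most four other pieces, each contained in a phase. Altogether,
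\[
l_k(z')-l_k(z)\ge\delta_k\bigl(\tfrac43\tau_k-\tau_{k+1}\bigr)-8 .
\]
We multiply by $\delta_k$, add over $k$, and use \eqref{deltas}:
\[
5\ge X(z')-X(z)\ge\Bigl(\frac43-\frac87\Bigr)\sum_k\delta_k^2\tau_k-8 .
\]
So $\sum_k\delta_k^2\tau_k\le69$. For each $a\in(0,1]$ there is $k$ with $a/33\le\delta_k\le a$. Hence $\sum_\nu a_\nu^2\le33^2\sum_k\delta_k^2\tau_k\le69\cdot33^2$, which proves (iii).
\end{proof}

From now on we regard $H$ as a real Hilbert space, which does not affect (i)--(iii), and we assume \eqref{condC}. Property (iii) needs monotone sequences, and $|x(t)|$ may oscillate. For this reason the parameter $a$ will depend on an additional real variable $y$.

We need some auxiliary functions. Fix a smooth $\kappa\ge0$ with compact support in $(0,1)$ and integral $1$. For a nondecreasing $g:(0,\infty)\to(0,1]$, the function $g^\sharp(s)=\int\kappa(\tau)g(e^{-\tau}s)\,d\tau$ is smooth and nondecreasing, and
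\[
g(s/e)\le g^\sharp(s)\le g(s),\qquad s\,(g^\sharp)'(s)\le Cg(s).
\]
Replacing $\omega$ by $\omega^\sharp$, we may assume that $\omega$ is smooth on $(0,\infty)$ and that $s\omega'(s)\to0$ as $s\to0$. Let $a=g^\sharp$, where
\[
g(s)=\omega(s)\Bigl(1+\int_{\min\{s,1\}}^1\omega(t)^2\,\frac{dt}t\Bigr)^{-1/2}.
\]
By \eqref{condC},
\begin{equation}\label{a}
a\le\omega,\qquad\lim_{y\to0}\frac{a(y)+ya'(y)}{\omega(y)}=0,\qquad\int_0^1a(y)^2\,\frac{dy}y=\infty .
\end{equation}

Let $\psi(r)=\int_0^r\omega(s)\,ds\le r$, and let $\Psi$ be the inverse function of $\psi$. Since $\Psi$ is concave and $\psi(2y/\omega(y))\ge(2y/\omega(y)-y)\,\omega(y)\ge y$, we have
\begin{equation}\label{Psi}
y\Psi'(y)\le\Psi(y)\le2y/\omega(y),\qquad y>0.
\end{equation}
So $b(y)=y/\Psi(y)\in(0,1]$ is nondecreasing and $a\le2b$. The substitution $r=\Psi(y)$ gives $dr/r=dy/y-db/b$, and $\int a^2\,db/b\le4\int_0^1b\,db=2$. With \eqref{a} this shows that
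\begin{equation}\label{div}
\int_0^1a(\psi(r))^2\,\frac{dr}r=\infty .
\end{equation}

\begin{lem}\label{barrier}
For every $\eta>0$ there is $\vartheta_0(\eta)>0$ with the following property. Suppose that, on an interval $[t_0,t_1]$, the function $y$ is continuous, positive and nondecreasing, that $x'=-x+V(a(y))x$, and that $y\ge\psi(|x|)$. If $|x(t_0)|\le\vartheta_0(\eta)$, then $|x|\le\eta$ on $[t_0,t_1]$.
\end{lem}

\begin{proof}
Let $R_j=2^{-j}\eta$. By \eqref{div} there is $J$ with $\sum_{j=0}^Ja(\psi(R_j))^2>C_0$. We take $\vartheta_0(\eta)=R_J$. Write $V_\tau=V(a(y(\tau)))$. We prove the following statement by descending induction on $j=J+1,\dots,0$:
\begin{quote}
if $t_1\ge\tau_0\ge\dots\ge\tau_{j-1}\ge t\ge t_0$ and $y(\tau_i)\ge\psi(R_i)$ for all $i<j$, then $|V_{\tau_0}\cdots V_{\tau_{j-1}}x(t)|\le\eta$.
\end{quote}
For $j=0$ this is the conclusion of the lemma. For $j=J+1$ the product of operators vanishes, by Lemma \ref{family}(iii).

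Let $j\le J$ and $\Phi=V_{\tau_0}\cdots V_{\tau_{j-1}}$, so that $\|\Phi\|\le2^j$. If $|x(t)|\le R_j$ there is nothing to prove. Otherwise $|x(t')|=R_j$ for some $t'\in[t_0,t)$, and then $y(\tau)\ge\psi(R_j)$ for all $\tau\ge t'$. We have
\[
\Phi x(t)=e^{-(t-t')}\Phi x(t')+\int_{t'}^te^{-(t-\tau)}\Phi V_\tau x(\tau)\,d\tau .
\]
Here $|\Phi x(t')|\le\eta$, and $|\Phi V_\tau x(\tau)|\le\eta$ by the statement for $j+1$. The weights add up to $1$, so $|\Phi x(t)|\le\eta$.
\end{proof}

A number $\vartheta_0$ that serves for one value of $\eta$ serves for all larger values, and it may be decreased. So we can take $\vartheta_0$ nondecreasing, with $\vartheta_0(\eta)\le\min\{\eta,1\}$. Let $\vartheta$ be the result of applying $\sharp$ to $y\mapsto\vartheta_0(y/2)$. Then $\vartheta$ is smooth and nondecreasing, $\vartheta$ and $\vartheta'$ are bounded, and $0<\vartheta(y)\le\vartheta_0(y/2)\le y/2$.

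In the space $H\times\R$, which is isometric to $\ell^2$, we consider the system
\begin{equation}\label{system}
x'=-x+V(0)x+N_1(x,y),\qquad y'=N_2(x,y)-N_3(x,y).
\end{equation}
Here $N_2=2|x|\,\omega(|x|)\,\chi(y/|x|)$, with $N_2(0,y)=0$. For $y>0$ we put
\begin{align*}
N_1&=\chi\bigl(|x|/\Psi(y)\bigr)\bigl(V(a(y))-V(0)\bigr)x,\\
N_3&=y\,\omega(y)\,\bigl(\max\{\vartheta(y)^2-|x|^2,0\}\bigr)^2,
\end{align*}
and for $y\le0$ we put $N_1=0$ and $N_3=y\,\omega(|y|)$.

The linear part $A=(V(0)-I)\oplus0$ is normal, and $1$ belongs to its spectrum. Each $N_i$ is bounded by $C\omega(r)r$, where $r=|(x,y)|$. Let us check that the $N_i$ are of class $\mathcal C^1$. For $x\ne0$ we have $\|DN_2\|\le C(\omega(|x|)+|x|\omega'(|x|))$, and for $y\ne0$ we have $\|DN_3\|\le C(\omega(|y|)+|y|\omega'(|y|)+|y|)$. So $N_2$ and $N_3$ are $\mathcal C^1$, with zero derivative on $x=0$ and on $y=0$, respectively. The function $N_1$ is $\mathcal C^1$ for $y>0$, and it vanishes near every nonzero point with $y\le0$. On its support $|x|\le2\Psi(y)$, so \eqref{Psi} and Lemma \ref{family}(ii) give
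\[
\|D_xN_1\|\le Ca(y),\qquad
|\partial_yN_1|\le C\bigl(a(y)+ya'(y)\bigr)\frac{|x|}y\le C\,\frac{a(y)+ya'(y)}{\omega(y)} .
\]
By \eqref{a}, $N_1$ is also $\mathcal C^1$ at the origin. The right hand side of \eqref{system} grows at most linearly, so the solutions exist for all time.

It remains to prove that the origin is globally asymptotically stable. We follow a nonzero solution through three consecutive stages, some of which may be absent.

The first stage lasts while $y<\psi(|x|)$. The first equation always has the form $x'=-x+Bx$, where $B$ is a convex combination of operators of norm at most $2$. So $\frac d{dt}\psi(|x|)\le|x|\omega(|x|)$. On the other hand, $y\le\psi(|x|)$ implies $y\le|x|$, and then
\begin{equation}\label{stage1}
y'=2|x|\,\omega(|x|)+y_-\omega(y_-),\qquad y_-=\max\{-y,0\}.
\end{equation}
It follows that the set $D=\{(x,y)\ne0:y\ge\psi(|x|)\}$ is positively invariant. It also follows that $y$ and $y-2\psi(|x|)$ are nondecreasing in the first stage. Hence, during this stage,
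\begin{equation}\label{bound1}
y(0)\le y(t)\le\psi(|x(t)|)\le2\psi(|x(0)|)-y(0).
\end{equation}
If the stage never ends, the solution is bounded and $y'$ is integrable and uniformly continuous, so $y'\to0$. Then \eqref{stage1} and $y\le\psi(|x|)$ show that $(x,y)\to0$. Otherwise the solution belongs to $D$ from a first time $t_0\ge0$ on. In $D$ we have $y>0$ and $x'=-x+V(a(y))x$.

The second stage goes from $t_0$ to the first time $t_*\ge t_0$ at which $|x|\le\vartheta(y)$. Before $t_*$ we have $N_3=0$, so $y$ is nondecreasing. By Lemma \ref{family}(iii), Lemma \ref{dyson} applies with any $n>C_0/a(y(t_0))^2$ and gives an exponentially decaying bound for $|x|$. Since $\vartheta(y)\ge\vartheta(y(t_0))>0$, the time $t_*$ is finite. Moreover, Lemma \ref{barrier} and the fact that $N_2=0$ for $y\ge2|x|$ give, for every $\eta>0$,
\begin{equation}\label{bound2}
|x(t_0)|\le\vartheta_0(\eta),\ \ y(t_0)\le2\eta\quad\Longrightarrow\quad|x|\le\eta,\ \ y\le2\eta\ \text{ on }[t_0,t_*].
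\end{equation}

The third stage is $t\ge t_*$. Given such a $t$, let $t'$ be the last time in $[t_*,t]$ at which $|x|\le\vartheta(y)$. Then $y$ is nondecreasing on $[t',t]$, and Lemma \ref{barrier} with $\eta=y(t')/2$ gives $|x(t)|\le y(t')/2\le y(t)/2$. So $N_2=0$ throughout this stage, $y$ is nonincreasing, and
\begin{equation}\label{bound3}
2|x(t)|\le y(t)\le y(t_*),\qquad t\ge t_* .
\end{equation}
Suppose that $y(t)\to y_\infty>0$. Lemmas \ref{family}(iii) and \ref{dyson} would give $x(t)\to0$. Then $y'(t)\to-y_\infty\omega(y_\infty)\vartheta(y_\infty)^4<0$, which is impossible. Hence $y\to0$, and $x\to0$ by \eqref{bound3}.

So all the solutions tend to the origin, and \eqref{bound1}, \eqref{bound2} and \eqref{bound3} together show that the origin is stable. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon, L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967), 207--229.

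\bibitem{Berg} I.D. Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. 21 (1975), 377--383.

\bibitem{DK} Ju.L. Daleckii, M.G. Krein, \emph{Stability of Solutions of Differential Equations in Banach Space}, Transl. Math. Monographs 43, Amer. Math. Soc., 1974.

\bibitem{GTZ} T. Gallay, B. Texier, K. Zumbrun, \emph{On nonlinear stabilization of linearly unstable maps}, J. Nonlinear Sci. 27 (2017), 1641--1666; arXiv:1606.07573.

\bibitem{GPP} \'A. Garab, M. Pituk, C. P\"otzsche, \emph{Linearized stability in the context of an example by Rodrigues and Sol\`a-Morales}, J. Differential Equations 269 (2020), 9838--9845.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Howland} J.S. Howland, \emph{Stationary scattering theory for time-dependent Hamiltonians}, Math. Ann. 207 (1974), 315--335.

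\bibitem{MST} V. M\"uller, R. Schnaubelt, Yu. Tomilov, \emph{On growth and instability for semilinear evolution equations: an abstract approach}, arXiv:2211.15121.

\bibitem{Rickart} C.E. Rickart, \emph{General Theory of Banach Algebras}, Van Nostrand, 1960.

\bibitem{RS1} H.M. Rodrigues, J. Sol\`a-Morales, \emph{An example on Lyapunov stability and linearization}, J. Differential Equations 269 (2020), 1349--1359.

\bibitem{RS2} H.M. Rodrigues, J. Sol\`a-Morales, \emph{A new example on Lyapunov stability}, J. Dynam. Differential Equations 36 (2024), Suppl. 1; arXiv:2011.02936.

\bibitem{Sl} V.E. Slyusarchuk, \emph{Problem of instability in the first approximation}, Math. Notes 23 (1978), 398--399.

\end{thebibliography}

\end{document}
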